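\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\chat}{\widehat{\CC}}
\newcommand{\Hs}{{\mathbb H}^3}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cL}{{\mathcal L}}
\def\eproof{$\Box$ \medskip}

\begin{document}

\title{\bf The Ahlfors--Weill bound on a projective structure does not make a manifold almost-Fuchsian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are two classical conditions under which a quasi-Fuchsian manifold is regarded as close to Fuchsian: the Schwarzian $\Phi$ of one end satisfies $\|\Phi\|_\infty<1/2$, or the minimal surface has principal curvatures in $(-1,1)$. Both become equalities for the same extremal domain, and Seppi showed that a sufficiently small Schwarzian implies the second condition. We show that the first condition does not imply the second. Counterexamples exist in the Bers slice of every closed surface of large injectivity radius. The proof uses the fact that a conformal map and a minimal surface assign different widths to a strip with a corrugated side.
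\end{abstract}

\section{Introduction}

Two holomorphic quadratic differentials measure the failure of a quasi-Fuchsian manifold $M$ to be Fuchsian. One is the Schwarzian $\Phi$ of the projective structure on a component $X$ of the conformal boundary. The other is the Hopf differential of a minimal surface in $M$. Each comes with a classical smallness condition. For the Schwarzian it is the bound $\|\Phi\|_\infty<1/2$ of Ahlfors and Weill (\cite{AW}), which describes a ball in the Bers slice of $X$. For the minimal surface it is due to Uhlenbeck (\cite{Uh}). The manifold $M$ is {\em almost-Fuchsian} if it contains a closed embedded minimal surface, homotopic to $X$, with principal curvatures in $(-1,1)$. It is {\em weakly almost-Fuchsian} if they lie in $[-1,1]$.

The Schwarzian is known to control much of the interior geometry of $M$. It is compared with the bending of the convex core by Bridgeman--Bromberg (\cite{BB}) and Bridgeman--Tee (\cite{BT}). For the minimal surface there is the following result.

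\begin{theorem}[{Seppi, \cite{Se}}]\label{seppi}
There are universal constants $k_0,C>0$ such that if $\|\Phi\|_\infty\le k_0$ then the principal curvatures of an embedded minimal surface in $M$ homotopic to $X$ are at most $C\|\Phi\|_\infty$ in absolute value.
\end{theorem}

Let $k_{\rm AF}$ be the largest constant such that $\|\Phi\|_\infty<k_{\rm AF}$ implies that $M$ is almost-Fuchsian, in every genus. By Theorem \ref{seppi} it is positive, and the natural guess is that $k_{\rm AF}=1/2$. Indeed, $\|\Phi\|_\infty<1/2$ says exactly that the Epstein surface of the hyperbolic metric on $X$ has principal curvatures in $(-1,1)$. Seppi's bound on the width of the convex hull holds throughout this range. Finally, the two conditions share an extremal example: an infinite strip has $\|\Phi\|_\infty=1/2$, and the largest principal curvature of the minimal surface over it is $1$.

We show that this guess is wrong.

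\begin{theorem}\label{main}
There are constants $k<1/2$ and $R,A>0$ with the following property. Every closed hyperbolic surface $X$ of injectivity radius at least $R$ carries a holomorphic quadratic differential $\Phi$ with
$$\|\Phi\|_\infty\le k\qquad\mbox{and}\qquad\|\Phi\|_2\le A$$
such that the quasi-Fuchsian manifold determined by $(X,\Phi)$ is not weakly almost-Fuchsian. In particular $k_{\rm AF}<1/2$.
\end{theorem}

Every closed hyperbolic surface has finite covers to which the theorem applies. Since $A$ is independent of the genus, the implication is not restored by also asking that the mean square of $\Phi$ be small. Epstein's curvature formula (Proposition \ref{epstein}) gives:

\begin{corollary}\label{maincor}
There are quasi-Fuchsian manifolds, not weakly almost-Fuchsian, in which the Epstein surface of the hyperbolic metric on one end has principal curvatures in $(-1,1)$.
\end{corollary}

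The closest earlier result is due to Nguyen, Schlenker and Seppi (\cite{NSS}). They disproved the conjecture that a quasi-Fuchsian manifold containing {\em some} closed surface with principal curvatures in $(-1,1)$ is almost-Fuchsian. Their surface is a small perturbation of a minimal surface whose largest principal curvature is $1$, and the construction does not place the manifold in the Ahlfors--Weill ball. In Corollary \ref{maincor} the surface is the canonical one given by uniformization.

The proof looks at the height of the minimal surface in the upper half-space model. If the principal curvatures are in $[-1,1]$ then two high points of the surface are joined by a path that stays high. Over a long strip the height is proportional to the width. We corrugate one side of the strip in two places, in a way that changes the Schwarzian along the core of the strip by an exponentially small amount. The minimal surface responds to the mean position of the corrugated side, and this moves outward by a much larger amount. The surface therefore rises over the two corrugated places and dips between them.

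Our result is qualitative. We do not determine $k_{\rm AF}$, and the gap $1/2-k$ that the proof gives is very small. We also do not decide whether the minimal surface is unique throughout the Ahlfors--Weill ball.

\section{Epstein surfaces and minimal surfaces}

Let $\Delta$ be the unit disk. If $\Phi=\phi\,dz^2$ is a quadratic differential and $\rho|dz|^2$ is the hyperbolic metric of curvature $-1$, we put $\|\Phi(z)\|=|\phi(z)|/\rho(z)$. The $L^p$-norms of $\Phi$ are those of this function. If $f\colon\Delta\to\Omega$ is a conformal isomorphism, we write $\Phi_\Omega$ for the Schwarzian derivative $Sf$, transported to $\Omega$ by $f$. We will use two classical facts.

\begin{theorem}[{Ahlfors--Weill, \cite{AW}}]\label{aw}
Let $f\colon\Delta\to\chat$ be locally univalent with $\|Sf\|_\infty\le k<1/2$. Then $f$ extends to a $\frac{1+2k}{1-2k}$-quasiconformal homeomorphism of $\chat$. If $Sf$ is invariant under a cocompact Fuchsian group, the extension conjugates this group to a quasi-Fuchsian group.
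\end{theorem}

\begin{prop}[{Epstein, \cite[Proposition 7.4]{Ep1}}]\label{epstein}
At a point where $\|\Phi_\Omega(z)\|\neq1$, the Epstein surface of the hyperbolic metric on $\Omega$ is immersed, with principal curvatures $-\frac{\|\Phi_\Omega(z)\|}{\|\Phi_\Omega(z)\|\pm1}$.
\end{prop}

\subsubsection*{Minimal surfaces}
We use coordinates $(x,y,t)$ with $t>0$ on $\Hs$ and call $t$ the {\em height}. The boundary plane has coordinate $z=x+iy$. Let $\Lambda\subset\CC$ be a Jordan curve. A connected, properly embedded minimal surface $\Sigma\subset\Hs$ {\em spans} $\Lambda$ if
\begin{itemize}
\item $\bar\Sigma=\Sigma\cup\Lambda$ is a compact subset of $\CC\times[0,\infty)$, and
\item $\Sigma$ meets the vertical line over each point enclosed by $\Lambda$.
\end{itemize}
Such a surface is complete. It lies in the convex hull of $\Lambda$ (\cite{An}, see also \cite{Se}), so it misses the open Euclidean half-ball over any round disk disjoint from $\Lambda$.

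The bound on the principal curvatures enters only through the next lemma, a form of the horospherical convexity studied by Epstein in \cite{Ep2}.

\begin{lemma}\label{convex}
If the principal curvatures of $\Sigma$ are in $[-1,1]$, then any two points of $\Sigma$ of height at least $t_0$ are joined by a path in $\Sigma$ of height at least $t_0$.
\end{lemma}

{\bf Proof:} In the hyperbolic metric, the function $\psi=1/t$ has gradient of length $\psi$, and its Hessian is $\psi$ times the metric. A unit speed geodesic of $\Sigma$ has acceleration of length at most $1$ in $\Hs$. Along it we therefore have $\psi''\ge\psi-\psi=0$. So on a geodesic of $\Sigma$ joining the two points, $\psi$ is largest at an endpoint.
\eproof

From now on $\nabla$, $\dv$ and $\Hess$ are Euclidean. If $F$ is a smooth function with $\nabla F\ne0$, let $\nu=\nabla F/|\nabla F|$, let $\nu_t$ be its vertical component, and put
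\begin{equation}\label{HF}
H_F=t\dv\nu-2\nu_t=\frac{t\operatorname{tr}\Hess F-t\Hess F(\nu,\nu)}{|\nabla F|}-2\nu_t .
\end{equation}
This is the hyperbolic divergence of the hyperbolic unit normal $t\nu$, so it is the sum of the principal curvatures of the level sets of $F$. The maximum principle takes the following form.

\begin{lemma}\label{max}
If $F|_\Sigma$ has a local maximum at $p$ then $H_F(p)\le0$. If it has a local minimum at $p$ then $H_F(p)\ge0$.
\end{lemma}

{\bf Proof:} The surface $\Sigma$ is tangent at $p$ to the level set of $F$. As $\Sigma$ is minimal, the Laplacian of $F|_\Sigma$ at $p$ is the trace of the hyperbolic Hessian of $F$ over the common tangent plane. This trace is $t|\nabla F|H_F$.
\eproof

\section{The height of a minimal surface over a strip}

In the rest of the paper $C$ denotes an absolute constant that may change from line to line.

The minimal surface over a straight strip is the parabolic catenoid (see \cite{dCD}). We need it together with the nearby translation invariant surfaces of constant mean curvature. For $h$ near $0$ consider the unit speed curve in the $(y,t)$-plane given by
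$$y'=\cos\theta,\qquad t'=-\sin\theta,\qquad\theta'=2(1+h)t,$$
with $(y,t,\theta)=(0,1,0)$ at time $0$. Along it $\cos\theta=(1+h)t^2-h$. Its unit normal is $(\sin\theta,\cos\theta)$, its curvature is $\theta'$, and
\begin{equation}\label{cmc}
t\theta'-2\cos\theta=2h .
\end{equation}
When $h=0$ the curve begins with a convex arch, symmetric about the $t$-axis, that meets $\{t=0\}$ orthogonally at $y=\pm\omega$. Here
$$\omega=\int_0^1\frac{t^2\,dt}{\sqrt{1-t^4}}>\int_0^1\frac{t^3\,dt}{\sqrt{1-t^4}}=\frac12 .$$
The closed arch is transverse to the rays from the origin, and this persists for small $h$.

Let $N_h(y,t)$ be the function on $\{t\ge0\}$ that is homogeneous of degree one and equals $1$ on the arch. Away from the origin it is smooth in $(h,y,t)$, up to and including $t=0$. We have
\begin{equation}\label{N}
\begin{gathered}
N_h(0,t)=t,\qquad N_0(y,0)=|y|/\omega,\\
N_0(y,t)\ge\max\{t,|y|/\omega\},\qquad|N_h-N_0|\le C|h|N_0 .
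\end{gathered}
\end{equation}
We regard $N_h$ as a function of $(x,y,t)$. Dilations are isometries of $\Hs$, so \eqref{cmc} gives $H_{N_h}=2h$.

\begin{lemma}\label{barrier}
There is a constant $C_1$ such that the following holds for all large $\ell$. Let $h=C_1/\ell$ and
$$F_+=N_h-4x^2/\ell^2,\qquad F_-=N_{-h}+4x^2/\ell^2 .$$
Then $H_{F_+}>0$ on $\{|x|\le\ell,\ N_h\le4\}$ and $H_{F_-}<0$ on $\{|x|\le\ell,\ N_{-h}\le4\}$.
\end{lemma}

{\bf Proof:} By homogeneity, $|\nabla N_h|$ is bounded above and away from zero and $t\Hess N_h$ is bounded, uniformly for small $h$. On the given sets $t$ is bounded. So the term $\mp4x^2/\ell^2$ changes the gradient by at most $8/\ell$, and it changes $t$ times the Hessian by at most $C/\ell^2$. By \eqref{HF} we get $|H_{F_\pm}\mp2h|\le C/\ell$ with $C$ independent of $h$. Take $C_1$ to be this constant.
\eproof

The next two propositions say that over a strip of width $w$ and length $2\ell$ the height of a minimal surface is $w/2\omega+O(1/\ell)$. In both, $\Sigma$ spans $\Lambda$, $0<w\le2$, and $\ell$ is larger than an absolute constant.

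\begin{prop}\label{upper}
Suppose that $\Lambda\subset\{|y|\le1\}$ and that $\Lambda\cap\{|x|\le\ell\}\subset\{|y|\le w/2\}$. Then every point of $\Sigma$ with $x=0$ has
$$t\le\frac{w}{2\omega}+\frac C\ell .$$
\end{prop}

{\bf Proof:} Take $h$ as in Lemma \ref{barrier}. As $H_{N_h}>0$, Lemma \ref{max} shows that the maximum of $N_h$ on $\bar\Sigma$ is attained on $\Lambda$. By \eqref{N} it follows that $N_h\le4$ on $\bar\Sigma$.

Let $m$ be the maximum of $F_+$ on $\bar\Sigma$. If $\Sigma$ meets $\{x=0\}$ then $m>0$, so the maximum is attained at a point with $|x|<\ell$. By Lemmas \ref{max} and \ref{barrier} this point is on $\Lambda$. Hence $m\le(1+Ch)w/2\omega$. At a point of $\Sigma$ with $x=0$ we have $t\le N_0\le(1+Ch)N_h\le(1+Ch)m$.
\eproof

\begin{prop}\label{lower}
Suppose that $\tau>0$ and that $\Sigma$ misses the rectangle $\{|x|\le\ell,\ |y|\le w/2,\ t=\tau\}$. Then every point $(0,0,t)\in\Sigma$ with $t\ge\tau$ has
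$$t\ge\frac{w}{2\omega}-\frac C\ell .$$
\end{prop}

{\bf Proof:} Let $m$ be the minimum of $F_-$ on the compact set $\Sigma\cap\{t\ge\tau\}$. As $F_-(0,0,t)=t$, it is enough to bound $m$ from below. Since $w/2\omega<2$ we may assume that $m<4$. The minimum is then attained at a point with $|x|<\ell$ and $N_{-h}<4$. By Lemmas \ref{max} and \ref{barrier} this point has height $\tau$. So it has $|y|>w/2$, and \eqref{N} gives $m\ge(1-Ch)w/2\omega$.
\eproof

\section{A corrugated lens}

The construction has two parameters. The first is a small absolute constant $a>0$, the slope of the corrugation. The second is its scale $\delta>0$, which is taken small after $a$ has been fixed.

Let $T=\delta^{-4}$. Let $L$ be the lens bounded by the two circular arcs from $-T+i/2$ to $T+i/2$ that pass through $0$ and through $i$. It lies in the strip $\{0<y<1\}$. Put
$$g(z)=z+ia\delta\cos(\delta^3z)\,e^{iz/\delta}.$$
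On the closed strip we have $|g(z)-z|\le2a\delta e^{-y/\delta}$ and
\begin{equation}\label{g}
|g'-1|+\delta|g''|+\delta^2|g'''|\le Ca\,e^{-y/\delta}.
\end{equation}
For small $a$ this gives $|g'-1|\le1/2$, so $g$ is injective on the closed strip. Thus $\Omega_0=g(L)$ is a bounded Jordan domain. Let $\Lambda_0$ be its boundary.

\begin{lemma}\label{nehari}
If $a$ and $\delta$ are small then $\|\Phi_{\Omega_0}\|_\infty<1/2$.
\end{lemma}

{\bf Proof:} Let $\beta=2\arctan(1/2T)$. The coordinate
$$\zeta=\log\frac{T+(z-i/2)}{T-(z-i/2)}$$
maps $L$ onto the strip $|\operatorname{Im}\zeta|<\beta$, and $e^{\pi\zeta/2\beta}$ maps this strip onto a half-plane. As $z$ is a M\"obius function of $e^\zeta$, we have $\Phi_L=\frac12\left((\pi/2\beta)^2-1\right)d\zeta^2$. Therefore
$$\|\Phi_L(z)\|=\frac12\left(1-\frac{4\beta^2}{\pi^2}\right)\cos^2\left(\frac{\pi\operatorname{Im}\zeta}{2\beta}\right).$$
The level curves of $\operatorname{Im}\zeta$ are the circular arcs joining the vertices of $L$. If $y\le1/4$, the arc through $z$ meets the imaginary axis at or below $i/4$. Then $|\operatorname{Im}\zeta|\ge2\arctan(1/4T)\ge\beta/2$, and so $\|\Phi_L(z)\|\le1/4$.

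By \eqref{g} we have $|Sg|\le Ca\delta^{-2}e^{-y/\delta}$. Since $L$ is in the upper half-plane, its hyperbolic metric is at least $|dz|^2/y^2$. The chain rule for the Schwarzian gives
$$\|\Phi_{\Omega_0}(g(z))\|\le\|\Phi_L(z)\|+Ca\,(y/\delta)^2e^{-y/\delta}.$$
For $y\le1/4$ the right side is at most $1/4+Ca$, which is at most $3/8$ for small $a$. For $y\ge1/4$ it is at most
$$\frac12-\frac{2\beta^2}{\pi^2}+C\delta^{-2}e^{-1/4\delta}.$$
As $\beta\ge\delta^4/2$, this is less than $1/2$ for small $\delta$.
\eproof

\subsubsection*{The boundary curve}
For $a\le1/2$ the trochoid $s\mapsto s+iae^{is}$ is the graph of a $1$-Lipschitz, $2\pi$-periodic function $y=p(x)$ with $|p|\le a$. From $x=s-a\sin s$ we get $s=x+a\sin x+O(a^2)$. Substituting this in $y=a\cos s$ gives
\begin{equation}\label{trochoid}
\left|p(x)-a\cos x-\frac{a^2}2(\cos2x-1)\right|\le C_2a^3
\end{equation}
for an absolute constant $C_2$. The constant term $-a^2/2$ is the outward displacement that the minimal surface will detect.

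We now let $K=\max\{175,C_2+1\}$ and fix $a$ small enough for Lemma \ref{nehari}, with $Ka\le1/16$. We also set
$$\ell=\delta^{-2},\qquad b=\frac{a^2\delta}4,\qquad x_j=\frac{j\pi}{2\delta^3}\quad(j=0,1,2),$$
and $p_0(x)=p(x)$, $p_1(x)=0$, $p_2(x)=p(x+\pi)$.

\begin{lemma}\label{shape}
Let $\delta$ be small and let $\Lambda$ lie in the $\delta^2$-neighborhood of $\Lambda_0$. Then $\Lambda\subset\{|y-1/2|\le1\}$, and every point of $\Lambda$ with $|x-x_j|\le2\ell$ satisfies
$$|y-1|\le C\delta^2\qquad\mbox{or}\qquad|y-\delta p_j(x/\delta)|\le C\delta^2 .$$
\end{lemma}

{\bf Proof:} The first claim holds because $g$ moves points by less than $\delta$. For the second it is enough to consider points $g(z)$ with $z\in\partial L$ and $|\operatorname{Re}z-x_j|\le3\ell$, since the $p_j$ are $1$-Lipschitz. Here $|\operatorname{Re}z|\le4\delta^{-3}$, and the arcs of $\partial L$ have radius greater than $T^2=\delta^{-8}$. So $z$ is within $16\delta^2$ of one of the lines $y=0$ and $y=1$.

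Near $y=1$ the displacement $g(z)-z$ is exponentially small. Near $y=0$ we have $g(z)=g(s)+O(\delta^2)$ with $s=\operatorname{Re}z$, and $\cos(\delta^3s)=\cos(j\pi/2)+O(\delta)$. Thus
$$g(z)=s+ia\delta\cos(j\pi/2)\,e^{is/\delta}+O(\delta^2).$$
The main term lies on the graph of $\delta p_j(x/\delta)$.
\eproof

\section{Calculating the height over the lens}

In this section $\Lambda$ is a Jordan curve in the $\delta^2$-neighborhood of $\Lambda_0$, and $\Sigma$ spans $\Lambda$. The key step is that slightly above the corrugation, $\Sigma$ is on the outer side of the plane $y=0$. We prove this with a boundary layer barrier, of the kind used to find effective boundaries in homogenization. It succeeds because the nonlinearity of the minimal surface equation is of order $a^3$, while the displacement in \eqref{trochoid} is of order $a^2$.

\begin{lemma}\label{layer}
Let $\tau=\delta^{2/3}$ and $j\in\{0,2\}$. If $\delta$ is small then $\Sigma$ misses the rectangle
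$$\{|x-x_j|\le\ell,\quad -b\le y\le1-b/2,\quad t=\tau\}.$$
\end{lemma}

{\bf Proof:} We treat $j=0$. For $j=2$ replace $v(x,t)$ below by $v(x+\pi,t)$. Fix $\xi$ with $|\xi-x_j|\le\ell$.

First suppose that $1/2\le y\le1-b/2$. By Lemma \ref{shape} the disk of radius $1/8$ centered at $\xi+i(y-1/8+b/4)$ is disjoint from $\Lambda$. Since $\tau^2=o(b)$, the open half-ball over this disk contains $(\xi,y,\tau)$. So this point is not on $\Sigma$.

For $y\le1/2$ we use the linearization of the minimal surface equation at the plane $y=0$,
$$\cL=\partial_x^2+\partial_t^2-\frac2t\partial_t .$$
Let $E(t)=(1+t)e^{-t}$. This function is decreasing, $|E'|,|E''|\le E\le1$, and $\cL E=E$. Also $\cL\left(E(nt)\cos nx\right)=0$ for $n=1,2$. Define
$$v(x,t)=aE(t)\cos x+\frac{a^2}2\left(E(2t)\cos2x-1\right)+Ka^3\left(2-E(t)\right).$$
Then $v\ge-1$, and $v(x,0)\ge p(x)+a^3$ by \eqref{trochoid}. Differentiating, and using $Ka^2\le1$, we get
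$$\cL v=-Ka^3E,\qquad|\nabla v|\le4aE,\qquad|\Hess v|\le7aE .$$

On the half-disk $D=\{(x-\xi)^2+t^2\le\delta,\ t\ge0\}$ let
$$u(x,t)=\delta\,v(x/\delta,t/\delta)+4(x-\xi)^2+8t^2 .$$
Write $E_\delta=E(t/\delta)/\delta$. For small $\delta$ we have on $D$
$$\cL u=-Ka^3E_\delta-8,\qquad|\nabla u|\le4a+16\sqrt\delta\le5a,\qquad|\Hess u|\le7aE_\delta+16 .$$
Let $F=y-u(x,t)$ and $W=\sqrt{1+|\nabla u|^2}$. By \eqref{HF},
\begin{eqnarray*}
\frac Wt\,H_F&=&-\cL u+\frac{\Hess u(\nabla u,\nabla u)}{W^2}\\
&\ge&(K-175)a^3E_\delta+8-400a^2\ >\ 0 .
\end{eqnarray*}

We claim that $F\le0$ on the compact set $Z=\bar\Sigma\cap\{(x,t)\in D,\ y\le1/2\}$. By Lemma \ref{shape} the disk of radius $1/2-\delta$ centered at $\xi+i/2$ is disjoint from $\Lambda$. So $\bar\Sigma$ misses the half-ball over it, and on $Z$ we have $(1/2-y)^2\ge(1/2-\delta)^2-\delta$. Hence $y<3\delta$ on $Z$. In particular $Z$ does not reach the plane $y=1/2$. Over the semicircle in $\partial D$ we have $u\ge-\delta+4\delta$, so $F<0$ at those points of $Z$. At points of $Z$ with $t=0$ we have
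$$y\le\delta p(x/\delta)+C\delta^2<\delta p(x/\delta)+\delta a^3\le u,$$
so again $F<0$. A positive maximum of $F$ on $Z$ would therefore be a local maximum of $F|_\Sigma$, contradicting Lemma \ref{max}. This proves the claim.

Finally, $(\xi,\tau)\in D$. Since $\tau/\delta\to\infty$, $\tau^2=o(\delta)$ and $2Ka^3\le a^2/8$, we have
$$u(\xi,\tau)=\delta\left(-\frac{a^2}2+2Ka^3+o(1)\right)<-b$$
for small $\delta$, uniformly in $\xi$. By the claim, a point $(\xi,y,\tau)\in\Sigma$ with $y\le1/2$ has $y<-b$.
\eproof

For $j\in\{0,2\}$ the center of the rectangle in Lemma \ref{layer} lies over the point
$$z_j=x_j+i\left(\frac12-\frac{3b}4\right).$$
The disk of radius $1/4$ about $z_j$ is in $L$, and $g$ moves points by less than $\delta$. So $z_j\in\Omega_0$ by Rouch\'e's theorem.

\begin{prop}\label{dip}
If $\delta$ is small then the following holds. Let $\Lambda$ be a Jordan curve in the $\delta^2$-neighborhood of $\Lambda_0$ that encloses $z_0$ and $z_2$. Then no minimal surface with principal curvatures in $[-1,1]$ spans $\Lambda$.
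\end{prop}

{\bf Proof:} Suppose that $\Sigma$ spans $\Lambda$. For $j=0,2$ it contains a point $P_j$ over $z_j$. This point has height greater than $\tau$, as $\Sigma$ misses the half-ball of radius $1/4$ centered at $z_j$. The rectangle of Lemma \ref{layer} has width $1+b/2$. After a horizontal translation, Proposition \ref{lower} gives
$$t(P_j)\ge\frac1{2\omega}+\frac{a^2\delta}{16\omega}-C\delta^2 .$$
On the other hand, by Lemma \ref{shape} we may apply Proposition \ref{upper}, centered at $x_1+i/2$, with $w=1+C\delta^2$. So every point of $\Sigma$ with $x=x_1$ has
$$t\le\frac1{2\omega}+C\delta^2 .$$
Every path from $P_0$ to $P_2$ crosses the plane $x=x_1$. For small $\delta$, every such path in $\Sigma$ therefore contains a point lower than both endpoints. By Lemma \ref{convex} the principal curvatures of $\Sigma$ are not all in $[-1,1]$.
\eproof

It remains to pass from the domain $\Omega_0$ to closed surfaces, which we do by the standard method of Poincar\'e series.

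\medskip
\noindent{\bf Theorem \ref{main}} {\em There are constants $k<1/2$ and $R,A>0$ with the following property. Every closed hyperbolic surface $X$ of injectivity radius at least $R$ carries a holomorphic quadratic differential $\Phi$ with $\|\Phi\|_\infty\le k$ and $\|\Phi\|_2\le A$ such that the quasi-Fuchsian manifold determined by $(X,\Phi)$ is not weakly almost-Fuchsian.}

\medskip
{\bf Proof:} Fix $\delta$ so that Lemma \ref{nehari} and Proposition \ref{dip} hold. Let $f\colon\Delta\to\Omega_0$ be a Riemann map, let $\Psi_1=Sf=\psi\,dz^2$, and let $k_1=\|\Psi_1\|_\infty$. Choose $k$ with $k_1<k<1/2$.

Let $\mathcal B$ be the set of holomorphic quadratic differentials $\Psi$ on $\Delta$ with $\|\Psi\|_\infty\le k$, with the topology of locally uniform convergence. For $\Psi\in\mathcal B$ let $f_\Psi$ be the map with Schwarzian $\Psi$ and the same $2$-jet as $f$ at $0$. If $\Psi\to\Psi_1$ in $\mathcal B$ then $f_\Psi\to f$ locally uniformly. The extensions given by Theorem \ref{aw} are uniformly quasiconformal and converge to distinct limits at three points, so they are equicontinuous on $\chat$. The convergence is therefore uniform on $\bar\Delta$. It follows that $\Psi_1$ has an open neighborhood $\mathcal U\subset\mathcal B$ with this property: for $\Psi\in\mathcal U$, the Jordan domain $f_\Psi(\Delta)$ is bounded, contains $z_0$ and $z_2$, and has its boundary in the $\delta^2$-neighborhood of $\Lambda_0$.

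For $r<1$ put $\Psi_r=r^2\psi(rz)\,dz^2$. Then
$$\|\Psi_r(z)\|\le k_1\,\frac{r^2(1-|z|^2)^2}{(1-r^2|z|^2)^2}\le k_1 .$$
Fix $r$ with $\Psi_r\in\mathcal U$. The same inequality gives $\|\Psi_r(z)\|\le A_1e^{-2d(0,z)}$, where $d$ is hyperbolic distance and $A_1$ depends only on $r$. In particular $\Psi_r$ has finite $L^1$-norm on $\Delta$.

Let $X=\Delta/\Gamma$ have injectivity radius at least $R\ge1$ and put
$$\Phi=\sum_{\gamma\in\Gamma}\gamma^*\Psi_r .$$
The points of an orbit $\Gamma z$ are at least $2R$ apart. So at most one of them is at distance less than $R$ from $0$, and at most $Ce^n$ of them are within distance $n$. The points at distance at least $R$ thus contribute at most $A_2e^{-R}$ to $\sum_\gamma\|\Psi_r(\gamma z)\|$, with $A_2$ independent of $X$, $R$ and $z$. Hence
$$\|\Phi\|_\infty\le k_1+A_2e^{-R},\qquad\mbox{and}\qquad\|(\Phi-\Psi_r)(z)\|\le A_2e^{-R}\ \mbox{ if }d(0,z)<R .$$
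We can therefore choose $R$ so that $\Phi\in\mathcal U$ for all such $X$. On $X$ we have $\|\Phi\|_2^2\le k\|\Phi\|_1$, and $\|\Phi\|_1$ is at most the $L^1$-norm of $\Psi_r$ on $\Delta$. This gives the constant $A$.

By Theorem \ref{aw}, $\Phi$ determines a quasi-Fuchsian manifold $M$ with limit set $\Lambda=\partial f_\Phi(\Delta)$. Suppose that $M$ is weakly almost-Fuchsian, and let $\Sigma\subset\Hs$ be the preimage of its minimal surface. Then $\Sigma$ is connected and properly embedded, and it accumulates only on $\Lambda$. It separates $f_\Phi(\Delta)$ from the other component of the domain of discontinuity, which contains $\infty$. So $\Sigma$ spans $\Lambda$ and has principal curvatures in $[-1,1]$. As $\Phi\in\mathcal U$, this contradicts Proposition \ref{dip}.
\eproof

\begin{thebibliography}{NSS}

\bibitem[AW]{AW} L. Ahlfors and G. Weill, A uniqueness theorem for Beltrami equations, {\em Proc. Amer. Math. Soc.} {\bf 13} (1962), 975--978.

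\bibitem[An]{An} M. Anderson, Complete minimal varieties in hyperbolic space, {\em Invent. Math.} {\bf 69} (1982), 477--494.

\bibitem[BB]{BB} M. Bridgeman and K. Bromberg, A bound on the $L^2$-norm of a projective structure by the length of the bending lamination, arXiv preprint, 2022.

\bibitem[BT]{BT} M. Bridgeman and M. H. Tee, Schwarzian bounds on bending in hyperbolic 3-manifolds, arXiv:2509.12493.

\bibitem[dCD]{dCD} M. do Carmo and M. Dajczer, Rotation hypersurfaces in spaces of constant curvature, {\em Trans. Amer. Math. Soc.} {\bf 277} (1983), 685--709.

\bibitem[Ep1]{Ep1} C. Epstein, Envelopes of horospheres and Weingarten surfaces in hyperbolic 3-space, preprint, 1984.

\bibitem[Ep2]{Ep2} C. Epstein, The hyperbolic Gauss map and quasiconformal reflections, {\em J. Reine Angew. Math.} {\bf 372} (1986), 96--135.

\bibitem[NSS]{NSS} M.-T. Nguyen, J.-M. Schlenker and A. Seppi, Weakly almost-Fuchsian manifolds are nearly-Fuchsian, arXiv:2501.12277.

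\bibitem[Se]{Se} A. Seppi, Minimal discs in hyperbolic space bounded by a quasicircle at infinity, {\em Comment. Math. Helv.} {\bf 91} (2016), 807--839.

\bibitem[Uh]{Uh} K. Uhlenbeck, Closed minimal surfaces in hyperbolic 3-manifolds, in {\em Seminar on minimal submanifolds}, Ann. of Math. Stud. 103, Princeton Univ. Press, 1983, 147--168.

\end{thebibliography}

\end{document}
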